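\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem*{ThA}{Stable Quantisation Theorem}
\newtheorem*{ThB}{Reduced Base Theorem}
\newtheorem*{ThC}{Independence Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fr}{\mathfrak}
\newcommand{\cl}{\mathcal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
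\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{The scope of the superorbit method for nilpotent Lie supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alldridge, Hilgert and Wurzbacher constructed coadjoint orbits through points with values in a parameter superspace, and proposed to quantise them by families of representations. We determine, for simply connected nilpotent Lie supergroups and infinitesimal or formal parameter spaces, how far this is possible. Kirillov's integral over any superorbit is the supercharacter of a family of representations, provided one admits ghost multiplicities and a faithful change of base. Over a reduced base, neither is needed, and Kirillov's formula puts superorbits in bijection with irreducible families. Over every other base, such a bijection fails for some supergroup. In fact, the schemes of central characters on the two sides can be any two affine superschemes, defined over the reals, with the same reduction.
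\end{abstract}

\maketitle

\section{Introduction}

An odd Abelian Lie supergroup has only one irreducible representation, but it has many characters depending on odd parameters. Starting from this example, A.~Alldridge, J.~Hilgert and T.~Wurzbacher \cite{AHW} developed a theory of coadjoint orbits through $T$-valued points $f$ of $\g^*$. These \emph{superorbits} exist and are supersymplectic over $T$ when the orbit morphism has constant rank. They constructed families of representations for Abelian and Heisenberg type supergroups, and expressed the expectation that Kirillov's orbit method extends in this way to all nilpotent Lie supergroups. We ask whether every superorbit gives a representation over $T$, and whether every irreducible family arises in this way.

We answer both questions for \emph{fat points} $T=\Spec R$, where $R$ is a finite-dimensional local supercommutative algebra, and for their formal limits. This covers the purely odd spaces $\A^{0|n}$ and the Taylor expansion of any family at any point. Let $G$ be a simply connected nilpotent Lie supergroup. Fix an ordinary point $f_0$ of $\g^*$, with associated irreducible representation $\pi$. A superorbit $f$ deforming the orbit of $f_0$ has a Kirillov integral
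\[
\Theta_f(\exp X)=\int_{G\cdot f}e^{i\xi(X)}\,\beta(\xi),
\]
where $\beta$ is the Liouville Berezinian. A \emph{family of multiplicity $m|n$} is a deformation over $T$ of the sum of $m$ copies of $\pi$ and $n$ copies of the parity reversed module $\Pi\pi$ (the `ghosts'). It is \emph{irreducible} if $m|n=1|0$. Precise definitions are given in Sections \ref{s:orb} and \ref{s:char}.

\begin{ThA}
Let $f$ be any superorbit over a fat point $\Spec R$. There are a fat point $\Spec R'$, with $R\subseteq R'$ a direct summand as an $R$-module, and a family over $R'$ of some multiplicity $N|N-1$ whose supercharacter is exactly $\Theta_f$.
\end{ThA}

No polarisation of $f$ is required. We also characterise all the distributions that occur as supercharacters in this sense (Theorem \ref{t:stable}). The next result says when the ghosts can be dispensed with.

\begin{ThB}
Let $R$ be a complete local Noetherian supercommutative $\C$-algebra with residue field $\C$. The following are equivalent:
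\begin{enumerate}
\item[(i)] $R$ is reduced.
\item[(ii)] For all $G$ and $f_0$, Kirillov's character formula defines a bijection between superorbits over $R$ and irreducible families over $R$.
\item[(iii)] For all $G$ and $f_0$, every superorbit over $R$ has the central character of some irreducible family over $R$.
\end{enumerate}
\end{ThB}

In particular, a single odd parameter is enough to destroy the correspondence. Beyond the reduced structure, the two sides are unrelated.

\begin{ThC}
Let $X_0,X_1\subseteq\A^{r|s}$ be closed subschemes through the origin, defined over $\R$, with the same reduction. There are $G$, $f_0$ and central elements $z,w_1,\dots,w_{r+s}$ of $\g$ with the following property. Let $a$ be a point of $\A^{r|s}$ with values in a fat point, based at the origin. Then the central character $z\mapsto1$, $w_j\mapsto a_j$ is attained by a superorbit if and only if $a\in X_0$, and by an irreducible family if and only if $a\in X_1$. If $s=0$, then $G$ is an ordinary Lie group.
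\end{ThC}

We do not treat global parameter spaces, inner products or Plancherel formulae. The extension $R\subseteq R'$ in the first theorem is not claimed to be flat, and we do not know whether one can take $R'=R$ there.

\medskip\noindent
For ordinary points and ordinary groups, the orbit method is due to A.A.~Kirillov \cite{Ki}; see \cite{CG,Di}. Its extension to supergroups was begun by B.~Kostant \cite{Ko}. For ordinary points of nilpotent supergroups, H.~Salmasian \cite{Sa} classified the unitary representations, and A.D.~Bell and I.M.~Musson \cite{BM} and E.~Herscovich \cite{He} described the primitive quotients. Harmonic analysis for Heisenberg type supergroups was developed in \cite{AHL,GM}. Families with odd parameters were recently compared with orbits in such examples by G.~Tuynman \cite{Tu}.

The closest earlier work is that of F.~du Cloux on ordinary nilpotent groups. He showed that a primitive quotient and the algebra of functions on the orbit need not be isomorphic $\g$-modules \cite{dC1}, and he studied self-extensions of $\pi$ by splitting off a Weyl algebra \cite{dC2}. Lemma \ref{l:split} is a form of that splitting, and the observation that a discrepancy can occur at first order should be credited to him. Our obstruction is an identity of the kind found by H.J.~Groenewold \cite{Gr}. The passage from traces to representations is C.~Procesi's argument \cite{P2}. Discrete valuation rings were used to study the Dixmier map by O.~Mathieu \cite{Ma}. To our knowledge, the three theorems above are new, also for ordinary nilpotent Lie groups.

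\medskip\noindent
The paper is arranged as follows. In Section \ref{s:orb}, we put superorbits into a normal form and prove the character formula in the presence of a polarisation. In Section \ref{s:char}, we identify invariant distributions along an orbit with traces on finite-dimensional algebras (Proposition \ref{p:trace}). We then show that Kirillov's integral has degree one (Theorem \ref{t:deg}) and deduce the Stable Quantisation Theorem, using the invariant theory of Appendix \ref{a:trace}. Section \ref{s:red} treats reduced bases by restriction to formal discs, over which irreducible families are classified in Appendix \ref{a:disc}. Section \ref{s:fail} contains the proof of the Independence Theorem and completes that of the Reduced Base Theorem.

\section{Superorbits over fat points}\label{s:orb}

Throughout, $G$ is a simply connected nilpotent real Lie supergroup. Its Lie superalgebra is $\g_\R$, with complexification $\g$ and enveloping algebra $U=U(\g)$. The sign rule is tacitly applied. Homomorphisms are even, and traces, commutators and centres are graded unless we say otherwise.

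The exponential map identifies $G$ with an affine superspace, and the Haar measure with the Lebesgue--Berezin measure. Let $\mathbb D$ be the algebra of polynomial differential operators on $G$. The Fourier transform $\hat\varphi(\xi)=\int\varphi(\exp X)e^{i\xi(X)}dX$ identifies it with the corresponding algebra on $\g^*$.

A \emph{fat point} is $T=\Spec R$, where $R=\C\oplus\m$ is finite-dimensional and supercommutative, and $\m$ is a nilpotent ideal. We also call $R$ itself a fat point, and write $\g_R=\g\otimes R$ and $U_R=U\otimes R$. Smooth functions are evaluated on nilpotent arguments by Taylor's formula.

\subsection{Superorbits and Kirillov integrals}

Fix a real even functional $f_0$. Its orbit $O\subseteq\g^*$ is a closed subvariety isomorphic to an affine superspace, because $G$ is unipotent. We write its dimension as $2d|2e$. An orbit whose odd dimension is odd is brought to this form in the customary way, by multiplying $G$ with the Clifford supergroup of dimension $1|1$. Our statements then apply to the product.

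Let $\cl P$ be the Poisson algebra of polynomial functions on $O$, and $\mu_0:\g\to\cl P$ the moment map. Then $\cl P$ is a quotient of $S(\g)$, on which $\g$ acts locally nilpotently.

\begin{definition}
A \emph{superorbit over $R$} is given by an even linear map $f:\g\to R$ with $f\equiv f_0\pmod\m$, such that the form $B_f(x,y)=f([x,y])$ has \emph{constant rank}. This means that the image of $\g_R\to\g_R^*$ is a direct summand. Points conjugate under $\exp(\g\otimes\m)_{\bar0}$ define the same superorbit. The set of superorbits is $\Orb(R)$.
\end{definition}

This is the constant rank condition on the orbit morphism in \cite{AHW}. It amounts to the vanishing of the Schur complement of a maximal invertible block of $B_f$.

\begin{construction}[normal form]\label{c:nf}
Let $\fr h\subseteq\g_R$ be a subalgebra and a direct summand. Choose a complement $V$ to its reduction, adapted to the lower central series. Then $(v,h)\mapsto\exp v\exp h$ is a polynomial isomorphism $V\times\fr h\to G_T$, since modulo $\m$ it is triangular.

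Taking $\fr h=\ker B_f$, we obtain a polynomial isomorphism $G\cdot f\cong O\times T$. The symplectic form of $G\cdot f$ differs from that of $O$ by an exact form with coefficients in $\m$. Moser's argument removes the difference, and the flow it uses is polynomial because $\m$ is nilpotent. Thus $G\cdot f$ is described by a Lie homomorphism
\[
\mu_f=\mu_0+\nu:\g\longrightarrow\cl P\otimes R,\qquad \nu(\g)\subseteq\cl P\otimes\m.
\]
Conversely, any such homomorphism defines a superorbit, by evaluation at the point $f_0\in O$. Indeed, $B_f$ is then the pullback of the Poisson tensor along a surjection $\g_R\to T^*_{f_0}O\otimes R$.
\end{construction}

Let $\beta$ be the Liouville Berezinian of $O$, normalised as in Fourier inversion. We also regard it as a tempered distribution on $\g^*$. The \emph{Kirillov integral} of $f$ is the invariant distribution
\begin{equation}\label{e:kir}
\Theta_f(\varphi)=\int_O(\hat\varphi\circ\mu_f)\,\beta,\qquad\text{that is,}\qquad
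\Theta_f(X)=\int_Oe^{i\nu(X)}e^{i\mu_0(X)}\beta .
\end{equation}
Put $\Theta_0=\Theta_{f_0}$ and $\cl D=\mathbb D\Theta_0$. The function $e^{i\nu(X)}$ is a polynomial in $X$ with coefficients in $\cl P\otimes R$. Multiplication by an element of $\cl P$ under the integral sign is a constant coefficient derivative in $X$. Hence
\[
\Theta_f=P_f\Theta_0\in\cl D\otimes R\quad\text{for some }P_f\in\mathbb D\otimes R.
\]
We define the ideal
\[
J_f=\{u\in U_R:\Theta_f(u*\varphi)=0\text{ for all }\varphi\}.
\]

\begin{remark}\label{r:alg}
This ideal is of an algebraic nature. Take local algebraic coordinates $(a,b)$ on $\g^*$ with $O=\{b=0\}$. For $P\in\mathbb D\otimes R$, write $P\beta=\sum_\kappa r_\kappa(a)\,\partial_b^\kappa\delta(b)$. The $r_\kappa$ are regular functions, and real points are Zariski dense in $O$. So $P\Theta_0=0$ if and only if all the $r_\kappa$ vanish identically.

With this reading, superorbits, $P_f$ and $J_f$ make sense for any complex nilpotent $\g$ and any complex $f_0$. Moreover, regard the complex space $\g^*$ as a real one, and the complex orbit as a real orbit with Liouville Berezinian $\beta\boxtimes\bar\beta$. Then the same functions $r_\kappa$ compute the action of the holomorphic operator $P$ on $\beta\boxtimes\bar\beta$.
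\end{remark}

\subsection{Polarised families}

Let $W$ be the algebra of polynomial differential operators on $\A^{d|e}$. It is the tensor product of the Weyl algebra $A_d$ and a Clifford algebra on $2e$ generators. As an ungraded algebra, it is $M_{2^e}(A_d)$. We use two standard facts:
\begin{enumerate}
\item[(W1)] $W$ is central simple. Hence every sub-bimodule of $W\otimes V$ has the form $W\otimes V'$.
\item[(W2)] The Hochschild groups $H^1(W,W)$ and $H^2(W,W)$ vanish \cite{Sr}.
\end{enumerate}

\begin{definition}
A \emph{polarisation} of $f$ is a subalgebra and direct summand $\p\subseteq\g_R$ such that
\begin{enumerate}
\item[(a)] $f([\p,\p])=0$, and the map $\p\to(\g_R/\p)^*$ given by $B_f$ is onto;
\item[(b)] $\str(\ad x|_\p)^k=0$ for all $k\geqslant1$ and all even points $x$ of $\p$.
\end{enumerate}
It is \emph{real} if the even part of its reduction is stable under conjugation. We write $\Ind_\p f=U_R\otimes_{U(\p)}R$, where $\p$ acts on $R$ by $if$.
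\end{definition}

Condition (a) implies that $B_f$ has constant rank. Condition (b) is automatic over $\C$ and over $\C[[t]]$, by Engel's theorem over the field of fractions. It is preserved by base change and by automorphisms. It ensures that $P=\exp\p$ is unimodular, that $\exp$ carries the Lebesgue measure to its Haar measure, and that $G_T/P$ has an invariant Berezinian.

\begin{theorem}[\cite{He}, see also \cite{BM}]\label{t:he}
Let $\g$ be a nilpotent Lie superalgebra over an algebraically closed field of characteristic zero, and $f$ an even functional with $B_f$ of rank $2d|2e$. Then $f$ has a polarisation $\p$. The annihilator $I(f)$ of $\Ind_\p f$ does not depend on $\p$, and $U/I(f)\cong W$. Moreover, $I(f)=I(f')$ if and only if $f$ and $f'$ are conjugate.
\end{theorem}

\begin{lemma}
The point $f_0$ has a real polarisation.
\end{lemma}

\begin{proof}
We use Kirillov's induction in $\g_\R$, compare \cite{Sa}. Let $\fr c$ be the largest ideal contained in $\ker B_{f_0}$. We may assume $\fr c\neq\g_\R$. Let $\fr y/\fr c$ be the centre of $\g_\R/\fr c$. By the Jacobi identity, $\fr y$ is orthogonal to $[\g_\R,\g_\R]$.

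Suppose that some homogeneous $y\in\fr y\setminus\fr c$ is isotropic. Then $y^\perp$ is an ideal of codimension one containing $y$, on which the rank drops by two. A real polarisation in $y^\perp$ is therefore one in $\g_\R$.

Otherwise, $\fr y/\fr c$ is odd and the form on it is definite. The ideal $\fr y^\perp/\fr c$ meets the centre trivially, so it is zero, and $\g_\R=\fr y$. We take the preimage of a complex Lagrangian subspace of $\g/\fr c_\C$.
\end{proof}

Let $\p$ be a polarisation of $f$ and put $\chi(\exp Y)=e^{if(Y)}$. Consider the functions on $G_T$ with $\psi(gp)=\chi(p)^{-1}\psi(g)$. In the coordinates of Construction \ref{c:nf}, left translation on them defines a homomorphism
\[
\rho_\p:U_R\longrightarrow W\otimes R.
\]
The $\delta$-functions at the base point form a faithful $W\otimes R$-module, which is $\Ind_\p f$. So $\ker\rho_\p$ is the annihilator of $\Ind_\p f$.

\begin{proposition}\label{p:pol}
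Let $\g$ be any complex nilpotent Lie superalgebra, and $\p$ a polarisation of $f$ over a fat point.
\begin{enumerate}
\item[(i)] $\rho_\p$ is surjective.
\item[(ii)] If $f_0$ and $\p$ are real, then $\rho_\p(\varphi)$ has a Schwartz kernel for every Schwartz function $\varphi$, and $\Tr\rho_\p(\varphi)=\pm\Theta_f(\varphi)$.
\item[(iii)] $\ker\rho_\p=J_f$. In particular, the kernel does not depend on $\p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Nakayama's lemma, we may assume $R=\C$. The image $W'$ of $\rho_\p$ is isomorphic to $W$ by Theorem \ref{t:he}. The action of $G$ on $W$ by conjugation is algebraic, so $\ad\g$ is locally nilpotent on $W$. Hence $W$ is a union of $W'$-bimodules with finite filtrations whose quotients are generated by one central element. These quotients are copies of $W'$, and the filtrations split by (W2). Thus $W=W'\otimes C$, where $C$ is the centraliser of $W'$.

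As ungraded algebras, this reads $M_{2^e}(A_d)\cong M_{2^e}(A_d\otimes C)$. Comparing Goldie ranks shows that $C$ is a domain. Comparing Gelfand--Kirillov dimensions shows that it is algebraic over $\C$. So $C=\C$.

(ii) We follow the classical computation \cite[\S4.2]{CG}. Take the even part of $V$ real, and put $\sigma(s)=\exp s$ for $s\in V$. With respect to the invariant Berezinian $ds$ of $G_T/P$, the kernel of $\rho_\p(\varphi)$ is
\[
K_\varphi(s,s')=\int_P\varphi\bigl(\sigma(s)p\,\sigma(s')^{-1}\bigr)\chi(p)\,dp.
\]
It is smooth, with polynomial growth of an order independent of $\varphi$. By (i), any polynomial differential operator in $s,s'$ transforms it into a sum of kernels of the same kind. So it is a Schwartz function. By (b) and Fourier inversion,
\[
\int K_\varphi(s,s)\,ds=\int ds\int_{f+\p^\perp}\hat\varphi\bigl(\Ad^*(\sigma(s))\xi\bigr)\,d\xi .
\]
By (a), the orbit map $P/G_f\to f+\p^\perp$ is \'etale. Orbits of unipotent groups are closed, so it is an isomorphism modulo $\m$, and hence an isomorphism. Therefore $(s,\xi)\mapsto\Ad^*(\sigma(s))\xi$ identifies $G\cdot f$ with a twisted cotangent bundle of $G_T/P$. Up to sign, its Liouville Berezinian is $ds\,d\xi$.

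(iii) Suppose first that $f_0$ and $\p$ are real. By (ii), $\ker\rho_\p\subseteq J_f$. By (i) and (W1), the quotient is $W\otimes\fr a$ for an ideal $\fr a\subseteq R$ annihilating $\Theta_f$. Some value of $\Theta_f$ is a unit, so $\fr a=0$.

In general, regard $\g$ as a real Lie superalgebra, with complexification $\g\oplus\bar\g$. Let $\p_0$ be the reduction of $\p$. The point $(f,\bar f_0)$ has the real polarisation $\p\oplus(\bar\p_0\otimes R)$. Its Kirillov integral is, up to a constant, the Fourier transform of $P_f(\beta\boxtimes\bar\beta)$. Its induced module is the tensor product of those of $f$ and $\bar f_0$. Apply the first case, intersect with $U(\g)_R$, and use Remark \ref{r:alg}.
\end{proof}

We now fix a real polarisation of $f_0$. Let $\pi:U\to W$ be the corresponding surjection, and denote the representation of $G$ on $\cl S(\R^{d|e})$ by the same letter. We choose the sign of $\beta$ so that $\Tr\pi=\Theta_0$.

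\section{Families of representations and their characters}\label{s:char}

\subsection{Lifts and traces}

It is convenient to allow non-commutative parameters. A \emph{local algebra} is a finite-dimensional superalgebra $B=\C\oplus\n$, where $\n$ is a nilpotent ideal. Its augmentation is denoted by $\epsilon$. A \emph{lift} is a homomorphism $\rho:U\to W\otimes B$ congruent to $\pi$ modulo $\n$. Two lifts are \emph{conjugate} if they differ by conjugation with an even element of $1+W\otimes\n$. Any two lifts $\rho_1,\rho_2$ are quotients of their \emph{joint lift}, which takes values in $W\otimes(B_1\times_\C B_2)$.

Every lift integrates to $G$. Indeed, the action $x\cdot w=\rho(x)w-w\pi(x)$ of $\g$ on $W\otimes B$ is locally nilpotent, as one sees by filtering with the powers of $\n$. So it comes from a polynomial action of $G$. Putting $u(g)=g\cdot1$, we obtain a representation
\begin{equation}\label{e:int}
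\rho(g)=u(g)\pi(g),\qquad u\text{ a polynomial on }G\text{ with values in }W\otimes B,
\end{equation}
with derivative $\rho$. In particular, $\rho(\varphi)$ has a $B$-valued Schwartz kernel. For $a\in W$ and $\ell\in B^*$, define the \emph{matrix coefficient}
\[
c_{a\otimes\ell}(\varphi)=\ell\bigl(\Tr(a\rho(\varphi))\bigr),
\]
and extend by linearity to $W\otimes B^*$. For a trace $\tau:B\to R$, we write $\Theta_{\rho,\tau}=c_{1\otimes\tau}$. This distribution is invariant, and is unchanged if $\rho$ is replaced by a conjugate.

\begin{definition}
Let $E$ be a finite-dimensional super vector space. A \emph{family of multiplicity $E$} over $R$ is a homomorphism $\rho:U\to W\otimes\End E\otimes R$ congruent to $\pi\otimes1$ modulo $\m$. It is a lift, with $B=\C\oplus(\End E\otimes\m)$, so it integrates to a representation of $G_T$ on $\cl S(\R^{d|e})\otimes E\otimes R$. Its \emph{character} is $\Theta_\rho=\Theta_{\rho,\str_E}$. The family is \emph{irreducible} if $E=\C$. The set of conjugacy classes of irreducible families is $\Irr(R)$.
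\end{definition}

\begin{lemma}\label{l:split}
After conjugation, the image of a lift is $W\otimes B'$ for a subalgebra $B'\subseteq B$.
\end{lemma}

\begin{proof}
The image $A$ surjects onto $W$. The kernel is filtered by the ideals $A\cap(W\otimes\n^k)$. The successive quotients are sub-bimodules of $W\otimes\n^k/\n^{k+1}$, so they are sums of copies of $W$ by (W1). By the vanishing of $H^2$, the surjection $A\to W$ has a multiplicative section. By the vanishing of $H^1$, this section is conjugate in $W\otimes B$ to $a\mapsto a\otimes1$. A subalgebra containing $W\otimes1$ has the asserted form by (W1).
\end{proof}

\begin{proposition}\label{p:trace}
\leavevmode
\begin{enumerate}
\item[(i)] The matrix coefficients of lifts are exactly the elements of $\cl D$.
\item[(ii)] If $\rho$ is surjective, then $\alpha\mapsto c_\alpha$ is injective on $W\otimes B^*$.
\item[(iii)] Every even invariant $\Theta\in\cl D\otimes R$ equals $\Theta_{\rho,\tau}$ for a surjective lift $\rho$ and an even trace $\tau:B\to R$.
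\item[(iv)] The element $\deg\Theta=\tau(1)\in R$ is the same for all presentations $\Theta=\Theta_{\rho,\tau}$, whether $\rho$ is surjective or not.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{e:int} and the surjectivity of $\pi$, matrix coefficients lie in $\mathbb D\Theta_0$. They form a vector space, by the existence of joint lifts. This space contains $\Theta_0$ and is stable under invariant vector fields.

If $F$ is a finite-dimensional unipotent representation of $G$, then $\rho\otimes F$ is a lift. Its local algebra is the tensor product of $B$ with the algebra generated by $1$ and the strictly triangular matrices. So the space is stable under multiplication by the matrix coefficients of $F$. These span the polynomials on $G$, which together with the invariant vector fields generate $\mathbb D$.

(ii) The kernel is a sub-bimodule over $\rho(U)=W\otimes B$. It thus equals $W\otimes M$ for a sub-bimodule $M\subseteq B^*$. If $M\ne0$, then $M$ contains a non-zero element killed by $\n$ on both sides, so $\epsilon\in M$. But $c_{1\otimes\epsilon}=\Theta_0\neq0$.

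(iii) By (i) and Lemma \ref{l:split}, we have $\Theta=c_\alpha$ for a surjective lift and some $\alpha\in W\otimes B^*\otimes R$. By invariance and (ii), $\alpha$ commutes with $W\otimes B$. Hence $\alpha=1\otimes\tau$, where $\tau$ is a trace.

(iv) Given two presentations, conjugate their joint lift so that its image is $W\otimes B'$. Both traces pull back to $B'$, and by (ii) the pullbacks are equal.
\end{proof}

\subsection{The degree of a superorbit}

The character of a family of multiplicity $m|n$ has degree $m-n$. So Kirillov's integral can only be a character if its degree, \emph{a priori} an element of $1+\m$, is exactly $1$. We prove this by placing the deformed and the undeformed orbit inside one orbit of a larger group.

\begin{theorem}\label{t:deg}
For every superorbit $f$, we have $\deg\Theta_f=1$.
\end{theorem}

\begin{proof}
The constant rank condition is defined over $\R$, and the degree commutes with base change. Passing to a universal example, we may thus assume that $R$, $f$ and $\mu_f=\mu_0+\nu$ are real.

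Let $\fr k$ be the smallest real Lie subsuperalgebra of $\cl P\otimes\m$ that contains $\nu(\g_\R)$ and is stable under $\mu_0(\g_\R)$. Since $\g$ acts locally nilpotently on $\cl P$ and $\m$ is nilpotent, $\fr k$ is finite-dimensional and $\tilde\g=\g_\R\ltimes\fr k$ is nilpotent. The projection $\tilde\g\to\g_\R$ has two sections that are homomorphisms, namely
\[
j_0(X)=(X,0),\qquad j_1(X)=(X,\nu(X)).
\]
The homomorphism $\tilde\mu(X,Y)=\mu_0(X)+Y$ defines a superorbit of the corresponding supergroup $\tilde G$. It deforms the orbit $O$, whose representation is the inflation of $\pi$.

Apply Proposition \ref{p:trace} to $\tilde G$. Using \eqref{e:kir} and \eqref{e:int}, we find a lift $\tilde\rho$ and a trace $\tau$ such that
\[
\int_Oe^{iY}e^{i\mu_0(X)}\beta=(\Tr\otimes\tau)\bigl(\tilde u(X,Y)\,\pi(\exp X)\bigr).
\]
Both sides are polynomials in $Y$ whose coefficients are distributions in $X$. We may therefore substitute $Y=0$ and $Y=\nu(X)$. This gives
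\[
\Theta_0=\Theta_{\tilde\rho j_0,\tau}\qquad\text{and}\qquad\Theta_f=\Theta_{\tilde\rho j_1,\tau}.
\]
By Proposition \ref{p:trace} (iv), $\deg\Theta_f=\tau(1)=\deg\Theta_0=1$.
\end{proof}

\subsection{Quantisation with and without ghosts}

\begin{theorem}\label{t:stable}
Let $\Theta\in\cl D\otimes R$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Theta$ is the character of a family over some fat point $R'\supseteq R$.
\item[(ii)] $\Theta$ is even and invariant, and there is $n\in\mathbb Z$ with $\Theta\equiv n\Theta_0\pmod\m$ and $\deg\Theta=n$.
\end{enumerate}
In this case, $R$ can be taken to be a direct summand of $R'$, and the multiplicity to be $N|N-n$ for any large $N$.
\end{theorem}

\begin{proof}
That (i) implies (ii) is clear from Proposition \ref{p:trace}. Assume (ii) and write $\Theta=\Theta_{\rho,\tau}$ with $\rho$ surjective. By Proposition \ref{p:trace} (ii), we have $\tau\equiv n\epsilon\pmod\m$, so $\tau(\n)\subseteq\m$. Proposition \ref{p:procesi} provides $R'$ and a homomorphism $\sigma:B\to M_N(R')$, congruent to $\epsilon\cdot1$, with $\tr\sigma=\tau+(N-n)\epsilon$. The direct sum of $(1\otimes\sigma)\rho$ and $N-n$ copies of $\Pi\pi$ has character $\Theta$.
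\end{proof}

Theorems \ref{t:deg} and \ref{t:stable} together prove the Stable Quantisation Theorem. We next characterise the case in which no ghosts are needed.

\begin{proposition}\label{p:irr}
Let $f$ be a superorbit over $R$, and $\Theta_f=\Theta_{\rho,\tau}$ with $\rho$ surjective.
\begin{enumerate}
\item[(i)] $\Theta_f$ is the character of an irreducible family over $R$ if and only if $\tau$ is multiplicative.
\item[(ii)] An irreducible family is determined up to conjugacy by its character, and also by its kernel in $U_R$.
\item[(iii)] If $f$ has a polarisation, then $\tau$ is multiplicative, and the resulting family has kernel $J_f$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $\tau$ is multiplicative, take $(1\otimes\tau)\rho$. Conversely, let $\Theta_f=\Theta_{\rho_1}$ with $\rho_1$ irreducible. Conjugate the joint lift of $\rho$ and $\rho_1$ so that its image is $W\otimes B'$. Then $B'\to B$ is onto. By Proposition \ref{p:trace} (ii), the pullback of $\tau$ is the homomorphism $B'\to R$.

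(ii) Apply the same argument to two irreducible families with equal characters. The two homomorphisms $B'\to R$ coincide, so the families are conjugate. Two irreducible families with the same kernel differ by an automorphism of $W\otimes R$ that is trivial modulo $\m$. By (W2), it is inner.

(iii) Let $\fr k=\{b\in B\otimes R:\tau(bB)=0\}$ and $C=(B\otimes R)/\fr k$. By Proposition \ref{p:trace} (ii), we have $U_R/J_f\cong W\otimes C$. By Proposition \ref{p:pol}, we also have $U_R/J_f\cong W\otimes R$, as $R$-algebras. Thus $R\to C$ is injective, and the local algebra $C/\m C$ is simple, hence equal to $\C$. By Nakayama's lemma, $C=R$. The $R$-linear functional $\tau$ factors through $C$, and $\tau(1)=1$ by Theorem \ref{t:deg}. So $\tau$ is the quotient homomorphism.
\end{proof}

Multiplicativity can be tested after an injective change of base. This gives the following, with no restriction on odd parameters.

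\begin{corollary}\label{c:dense}
Suppose that $R$ embeds into a finite product of fat points, over each of which $f$ has a polarisation. Then $\Theta_f$ is the character of a unique irreducible family over $R$.
\end{corollary}

\section{The orbit method over a reduced base}\label{s:red}

For a complete local Noetherian algebra $R$ with residue field $\C$, we define $\Orb(R)$ and $\Irr(R)$ as the inverse limits over the fat points $R/\m^n$. Characters and Kirillov integrals are understood in the same way.

\begin{theorem}\label{t:red}
If $R$ is reduced, then the relation $\Theta_f=\Theta_\rho$ is a bijection between $\Orb(R)$ and $\Irr(R)$.
\end{theorem}

The proof rests on two lemmas. The first recovers a superorbit from its Kirillov integral. Let $V$ be a graded complement to $\ker B_{f_0}$ in $\g$, and $\Sigma=f_0+V^\perp$. The map $(v,\xi)\mapsto\Ad^*(\exp v)\xi$ is a formal isomorphism $V\times\Sigma\to\g^*$ at $(0,f_0)$. So every superorbit passes through a point of $\Sigma(R)$.

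\begin{lemma}\label{l:centre}
There are linear forms $\ell=(\ell_1,\dots,\ell_k)$ on $\cl D$ and a formal power series $F$ with values in $\Sigma$ such that
\[
f=F\bigl(\ell(\Theta_f-\Theta_0)\bigr)
\]
for every fat point $R$ and every $f\in\Sigma(R)$ of constant rank deforming $f_0$. In particular, $\Theta_f$ determines the superorbit.
\end{lemma}

\begin{proof}
Let $Z$ be the quotient of the completed local ring of $\Sigma$ at $f_0$ by the constant rank equations, and $f_Z$ the universal point. It suffices to show that the elements $\ell(\Theta_{f_Z}-\Theta_0)$, $\ell\in\cl D^*$, span the cotangent space of $Z$. Then finitely many of them generate $Z$ topologically.

If they do not span, there is a point $f=f_0+\varepsilon v$ of constant rank over the even or odd dual numbers, with $0\ne v\in V^\perp$ and $\Theta_f=\Theta_0$. The vector $v$ is not tangent to $O$. Choose a polynomial $h$ on $\g^*$ that vanishes on $O$ and has $dh(v)\neq0$. Multiplication by $h$ kills $\beta$. It does not kill the Liouville distribution of $G\cdot f$, since $h(f)=\pm\varepsilon\,dh(v)\neq0$. This is a contradiction.
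\end{proof}

\begin{lemma}\label{l:arc}
Let $A=\C[[t]]$. After a substitution $t\mapsto t^k$, the following hold.
\begin{enumerate}
\item[(i)] Any given $f\in\Orb(A)$ has a polarisation.
\item[(ii)] Any given $\rho\in\Irr(A)$ has the character $\Theta_f$ for some $f\in\Orb(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{l:centre}, $f$ is represented by a point of $\Sigma(A)$ of constant rank. By Theorem \ref{t:he}, it has a polarisation over a finite extension of $\C((t))$, which we may take to be $\C((t))$ after substitution. Intersect it with $\g_A$. We obtain an isotropic subalgebra which is a direct summand of corank $d|e$. Since $B_{f_0}$ has rank $2d|2e$, it is a polarisation.

(ii) Choose compatible representatives $\rho_n:U\to W\otimes A/t^n$. By Proposition \ref{p:disc}, there is an even $f:\g\to A$ with a polarisation $\p$ such that $\Ind_\p f/t^n$ is a module over $W\otimes A/t^n$, compatibly with $\rho_n$. This module is non-zero and free over $A/t^n$, so it is faithful by (W1). Hence $\ker\rho_n$ is its annihilator.

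Taking $n=1$ and using Theorem \ref{t:he}, we see that $f\bmod t$ is conjugate to $f_0$ under the complex adjoint group. That group preserves two-sided ideals, so we may assume $f\equiv f_0$. By Proposition \ref{p:pol} (iii), we have $\ker\rho_n=J_{f\bmod t^n}$. Proposition \ref{p:irr} (ii) and (iii) now give $\Theta_\rho=\Theta_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:red}]
Since $R$ is reduced, the local homomorphisms $R\to\C[[t]]$, which we call arcs, separate its elements. This remains true if each arc is composed with a substitution $t\mapsto t^k$. By Chevalley's lemma \cite{Ch}, every $R/\m^n$ is therefore a quotient of a fat quotient $R_1$ of $R$ that embeds, by means of arcs, into a finite product of algebras $\C[t]/t^j$.

Let $f\in\Orb(R)$. By Lemma \ref{l:arc} (i) and Corollary \ref{c:dense}, $\Theta_f$ is the character of an irreducible family over each $R_1$, and hence over each $R/\m^n$. These families are compatible by Proposition \ref{p:irr} (ii). This defines a map $\Orb(R)\to\Irr(R)$, which is injective by Lemma \ref{l:centre}.

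Conversely, let $\rho\in\Irr(R)$ and put
\[
f=F\bigl(\ell(\Theta_\rho-\Theta_0)\bigr)\in\Sigma(R).
\]
By Lemmas \ref{l:arc} (ii) and \ref{l:centre}, along each arc the point $f$ has constant rank and Kirillov integral $\Theta_\rho$. Both assertions are systems of equations, so they hold over each $R_1$. Hence $f\in\Orb(R)$ and $\Theta_f=\Theta_\rho$. By Proposition \ref{p:irr} (ii), $f$ is mapped to $\rho$.
\end{proof}

\section{The failure of the orbit method over a non-reduced base}\label{s:fail}

\subsection{A quartic identity}

On polynomials in variables $p_j,q_j$, we consider two brackets. The bracket $[\,,]_0$ is the Poisson bracket with $[p_j,q_j]_0=1$. For the second, identify polynomials with elements of the Weyl algebra by symmetric ordering, where $p_j=-i\,\partial/\partial q_j$, and put $[a,b]_1=i(ab-ba)$. This is the Moyal bracket. It has real coefficients, and is the Poisson bracket plus terms in which each argument is differentiated $3,5,\dots$ times.

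For $h=0,1$, let $\cl A_h$ be the polynomial algebra over $R$ with the bracket $[\,,]_h$, and with the commutative or the Weyl product, respectively. For an even $Q\in\cl A_h$, put $D_j=[Q^j,\cdot\,]_h$. Then
\begin{equation}\label{e:quartic}
4D_1D_3-3D_2^2=-h\,D_1^4 .
\end{equation}
For $h=0$, this follows from $D_j=jQ^{j-1}D_1$ and $D_1Q=0$. For $h=1$, let $\lambda$ and $\varrho$ be left and right multiplication by $Q$. Then $D_j=i(\lambda^j-\varrho^j)$, and
\[
4(\lambda-\varrho)(\lambda^3-\varrho^3)-3(\lambda^2-\varrho^2)^2=(\lambda-\varrho)^4.
\]

\begin{construction}\label{c:a}
Take two pairs of even variables $p,q$ and $p',q'$, a central variable $u$ of either parity, and $N\geqslant2$. Assign the weights
\[
\operatorname{wt}q=1,\quad\operatorname{wt}q'=\operatorname{wt}p'=2,\quad\operatorname{wt}p=3,\quad\operatorname{wt}u=-9 .
\]
Let $\fr a_h^N$ be the span of the monomials of weight at most $3$ in $\R[p,q,p',q',u]/(u^N)$, with the bracket $[\,,]_h$.

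Every term of the bracket lowers the total weight by at least $4$, and weights are bounded below. So $\fr a^N_h$ is a finite-dimensional nilpotent Lie superalgebra. It contains $up^4$. Setting $u=0$ maps it onto the span of
\[
1,\ q,\ q^2,\ q^3,\ q',\ p',\ qq',\ qp',\ p,
\]
on which the two brackets agree.
\end{construction}

\subsection{Proof of the Independence Theorem}

Let $S=\R[w_1,\dots,w_{r+s}]$ be the polynomial superalgebra of $\A^{r|s}$. Let $I_h\subseteq S$ be the ideal of $X_h$, and fix finite sets of homogeneous generators for $I_0$ and $I_1$. Let $M\geqslant1$ bound their degrees.

\subsubsection*{The supergroup}
Let $\fr b\subseteq S[p,q]$ be spanned by the $bp$ and $bq$ with $\deg b\leqslant M$, and by the $b$ with $\deg b\leqslant2M$. It is a two-step nilpotent Lie superalgebra, with the same bracket for $h=0$ and $h=1$.

For each $h$ and each generator $b$ of $I_{1-h}$, choose $N\geqslant2$ with $b^N\in I_h$. This is possible because the reductions agree. Take a copy of $\fr a_h^N$ in new variables, with $u$ of the parity of $b$.

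Form the direct sum of $\fr b$ and all these copies. In each copy, identify the central elements $1$ and $u$ with the central elements $1$ and $b$ of $\fr b$. The resulting nilpotent Lie superalgebra is $\g_\R$. We write $z$ for $1\in\fr b$. The elements $z$ and $w_j$ are central, and $\g$ is purely even if $s=0$. All the variables $p,q,p',q'$, together with $z$, span a Heisenberg subalgebra $\fr h$. Let $\cl A_h$ be formed with these variables.

\subsubsection*{Existence}
Let $a\in X_h(R)$ be based at the origin. We define a Lie homomorphism $\phi_h^a:\g\to\cl A_h$ as follows.
\begin{itemize}
\item On $\fr b$, substitute $a$ for $w$.
\item On a copy of $\fr a_h^N$ attached to $b\in I_{1-h}$, substitute $b(a)$ for $u$. This is allowed because $b(a)^N=0$.
\item On a copy of $\fr a^N_{1-h}$ attached to $b\in I_h$, substitute $0=b(a)$ for $u$. This is a homomorphism by the last sentence of Construction \ref{c:a}.
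\end{itemize}
Modulo $\m$, the map $\phi^a_h$ reduces to $\phi_h^0$.

Let $f_0$ be the value of $\phi^0_0$ at the origin of phase space. Since $\fr h$ acts transitively there, the phase space is the orbit $O$, with $\mu_0=\phi_0^0$.

Every $\phi_0^0(x)$ has degree at most one in the momenta. The elements $x$ for which the coefficients of the momenta vanish at the origin form a polarisation of $f_0$. Under $i\phi_1^0$, the $\delta$-function at the origin is an eigenvector of this polarisation with eigenvalue $if_0$. So $i\phi_1^0$ defines a surjection $U\to W$ with kernel $I(f_0)$. It agrees with $\pi$ up to an automorphism of $W$, which is immaterial for the existence of families.

By Construction \ref{c:nf}, superorbits are thus given by Lie homomorphisms $\phi:\g\to\cl A_0$ congruent to $\phi_0^0$. Irreducible families are the maps $i\phi$, where $\phi:\g\to\cl A_1$ is a Lie homomorphism congruent to $\phi^0_1$. In both cases, the central character is the restriction of $\phi$ to the centre. The maps $\phi_h^a$ prove the `if' parts of the theorem.

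\subsubsection*{Necessity}
Let $\phi:\g\to\cl A_h$ be congruent to $\phi_h^0$, with $\phi(z)=1$ and $\phi(w_j)=a_j$. The centraliser of $\phi(\fr h)$ in $\cl A_h$ is $R$. Indeed, this holds modulo $\m$, and follows in general by induction on the $\m$-adic order. Hence an element of $\cl A_h$ is determined, up to a constant in $R$, by its brackets with $\phi(\fr h)$. We denote the images of $p,q,p',q'$ by capital letters.

Consider first $\fr b$. For $\deg b\leqslant M$, comparing brackets shows that $\phi(b)\in R$ and that
\[
\phi(bp)\in\phi(b)P+R,\qquad\phi(bq)\in\phi(b)Q+R.
\]
Since $[bp,b'q]=bb'$, it follows that $\phi(bb')=\phi(b)\phi(b')$. Thus $\phi(b)=b(a)$ whenever $\deg b\leqslant M$.

Now let $b$ be a generator of $I_h$, and consider the attached copy of $\fr a_{1-h}^N$. Comparing brackets gives
\[
\phi(qp')\in QP'+R,\qquad\phi(qq')\in QQ'+R .
\]
Since $q^2=[qp',qq']$, we obtain $\phi(q^2)=Q^2$ exactly. Comparing brackets once more gives $\phi(q^3)\in Q^3+R$. Therefore $\phi$ intertwines the operators $D_1,D_2,D_3$ formed with $q$ and with $Q$.

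In $\fr a^N_{1-h}$, we have $D_1^4(up^4)=24u$. So by \eqref{e:quartic},
\[
(4D_1D_3-3D_2^2)(up^4)=-24(1-h)\,u .
\]
Apply $\phi$, and use \eqref{e:quartic} in $\cl A_h$ on the left-hand side. We find
\[
-24\,h\,\phi(u)=-24(1-h)\,\phi(u).
\]
Hence $b(a)=\phi(u)=0$. This holds for all generators of $I_h$, so $a\in X_h$. \qed

\begin{remark}
For $h=1$, the necessity argument uses only that the commutant of the Heisenberg operators is $R$. It therefore excludes every $R$-linear representation of $\g$ by continuous operators on $\cl S(\R^d)\otimes R$ that reduces to $\pi$ and has the given central character. The failure is thus not caused by our use of polynomial differential operators.
\end{remark}

\subsection{Proof of the Reduced Base Theorem}

The implication (i) $\Rightarrow$ (ii) is Theorem \ref{t:red}. If $\Theta_f=\Theta_\rho$, then $\rho(x)=if(x)$ for every central $x$, as one sees by differentiating along $x$. So (ii) implies (iii).

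Suppose that $R$ is not reduced. Then it contains a homogeneous element $\varepsilon\ne0$ with $\varepsilon^2=0$. Apply the Independence Theorem with one variable $w$ of the parity of $\varepsilon$, and with $I_0=(w^2)$ and $I_1=(w)$. The homomorphism $\phi_0^\varepsilon$ defines a superorbit over $R$ with central character $z\mapsto1$, $w\mapsto\varepsilon$. No irreducible family has this central character, because $\varepsilon\neq0$ in some $R/\m^n$. So (iii) fails. \qed

\medskip
Exchanging $I_0$ and $I_1$ gives, over the same base, an irreducible family whose central character belongs to no superorbit. Both phenomena occur for $T=\A^{0|1}$.

\appendix

\section{Traces as characters}\label{a:trace}

The following is Procesi's embedding argument \cite{P2}, adapted to nilpotent traces and odd variables.

\begin{proposition}\label{p:procesi}
Let $B=\C\oplus\n$ be a local algebra, $R$ a fat point, and $\tau:B\to R$ an even trace with $\tau(\n)\subseteq\m$. For every large $N$, there are a fat point $R'\supseteq R$, having $R$ as a direct summand as an $R$-module, and a homomorphism $\sigma:B\to M_N(R')$ such that
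\[
\sigma(\n)\subseteq M_N(\m')\qquad\text{and}\qquad\tr\sigma(b)=\tau(b)\quad\text{for all }b\in\n.
\]
\end{proposition}

\begin{proof}
Write $B=F/\fr i$, where $F$ is the free algebra on homogeneous generators $x_j$ mapping into $\n$. Let $F_+$ be its augmentation ideal, so that $\fr i\subseteq F_+$. Choose $k,l$ with $\n^k=0$ and $\m^l=0$, and let $N\geqslant c=kl$.

Let $X_j$ be generic $N\times N$ matrices whose entries have the parity of $x_j$. Let $S$ be the free supercommutative algebra on these entries, modulo all elements of degree greater than $c$. The group $\GL_N$ acts on $S$ by conjugation of the matrices. The fundamental theorems for matrix invariants \cite{P1,Ra} state the following.
\begin{enumerate}
\item[(a)] The map $w\mapsto\tr w(X)$ identifies $S^{\GL_N}$ with the free supercommutative algebra on $F_+/[F,F]$, truncated above degree $c$.
\item[(b)] The algebra $M_N(S)^{\GL_N}$ is generated by $S^{\GL_N}$ and the $X_j$.
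\end{enumerate}
They hold with odd entries as well. Indeed, by the sign rule they reduce to the multilinear case, which is Schur--Weyl duality: the commutant of $\GL_N$ in $(\C^N)^{\otimes m}$ is spanned by the permutations, and these are independent for $m\leqslant N$.

A product of cyclic words of total degree greater than $c$ either contains a word of length at least $k$, or has more than $l$ factors. So by (a), the rule $\tr w(X)\mapsto\tau(w)$ defines a homomorphism $S^{\GL_N}\to R$.

Let $\fr j\subseteq S$ be the ideal generated by the entries of the matrices $r(X)$, $r\in\fr i$. It is the sum of the images of the equivariant maps $M_N(S)\to S$, $Y\mapsto\tr(r(X)Y)$. By complete reducibility and (b), the ideal $\fr j^{\GL_N}$ is generated by the elements $\tr(rw)(X)$, where $r\in\fr i$ and $w\in F$. These map to zero in $R$. Put
\[
R'=(S/\fr j)\otimes_{S^{\GL_N}}R.
\]
This is a fat point on which $\GL_N$ acts. Its invariant part is $(S/\fr j)^{\GL_N}\otimes_{S^{\GL_N}}R=R$, which is thus a direct summand. The assignment $x_j\mapsto X_j$ defines $\sigma$.
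\end{proof}

\section{Irreducible families over a formal disc}\label{a:disc}

Let $A=\C[[t]]$. The following is a version over $A$ of the classical inductive classification of primitive ideals \cite{Di}. The point is that the Weyl generators have to be divided by powers of $t$.

\begin{proposition}\label{p:disc}
Let $\q$ be a nilpotent Lie superalgebra over $A$, free of finite rank. Let $\cl A$ be a torsion-free, $t$-adically complete $A$-superalgebra such that $\cl A/t$, as an ungraded algebra, is simple with centre $\C$. Let $\rho:U(\q)\to\cl A$ be surjective modulo $t$.

After a substitution $t\mapsto t^k$, there is an even $f:\q\to A$ with a polarisation $\p$ such that, for every $n$, the action of $U(\q)$ on $\Ind_\p f/t^n$ factors through $\cl A_n=\cl A/t^n$.
\end{proposition}

\begin{proof}
By Nakayama's lemma, $U(\q)\to\cl A_n$ is onto. The graded centre of $\cl A_1$ is $\C$, since an odd central element would generate a nilpotent ideal. As $\cl A$ is torsion-free, it follows by induction that the graded centre of $\cl A_n$ is $A/t^n$.

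We argue by induction on the rank of $\q$. The set $\fr c=\{x\in\q:\rho(x)\in A\}$ is an ideal and a direct summand. If $\fr c=\q$, then $\cl A=A$, and we take $f=-i\rho$ and $\p=\q$. Assume now that $\fr c\ne\q$, and let $\fr y/\fr c$ be the centre of $\q/\fr c$.

\emph{Step 1: an isotropic element.} We claim that, after a substitution, there is a homogeneous $y\in\fr y\setminus\fr c$ with $[\rho(y),\rho(y)]=0$. This is clear unless $\fr y/\fr c$ has rank $0|1$ and its generator $y$ is not isotropic.

In that case, the elements $x$ with $[\rho(x),\rho(y)]=0$ form an ideal of corank one, which meets $\fr y$ in $\fr c$. By nilpotency, it equals $\fr c$. Then $\cl A_1$ is generated by one element, so it is commutative and equal to $\C$. This contradicts $\fr c\ne\q$.

\emph{Step 2: a Weyl pair.} The linear form $x\mapsto[\rho(x),\rho(y)]\in A$ is non-zero and vanishes on $[\q,\q]$. Write it as $t^m\lambda$, where $\lambda$ is non-zero modulo $t$. Then $\rho(y)$ is central modulo $t^m$. So $\rho(y)=c+t^mY$ with $c\in A$ and $Y\in\cl A$, where $c=0$ if $y$ is odd. We have
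\[
[Y,Y]=0,\qquad[\rho(x),Y]=\lambda(x)\quad(x\in\q).
\]
The kernel $\q'$ of $\lambda$ is an ideal of corank one. Choose a homogeneous $x$ with $\lambda(x)=1$ and put $X=\rho(x)$.

If $Y$ is even, then $\ad X$ and $\ad Y$ are locally nilpotent on $\cl A_n$. So $\cl A_n$ is the tensor product of the first Weyl algebra, generated by $X$ and $Y$, and of its centraliser $C_n$ \cite[\S4.7]{Di}. If $Y$ is odd, then $Y$ and $X-YX^2$ generate $\End\C^{1|1}$, and again $\cl A_n$ is the tensor product of this algebra and its centraliser $C_n$.

Let $Z_n$ be the centraliser of $Y$ in $\cl A_n$. In both cases,
\[
\cl A_n=\bigoplus\nolimits_jX^jZ_n,\qquad Z_n/YZ_n\cong C_n,
\]
where $j\geqslant0$ in the even case and $j\in\{0,1\}$ in the odd case. The algebra $C=\varprojlim C_n$ satisfies the hypotheses imposed on $\cl A$.

We have $U(\q)=\bigoplus_jx^jU(\q')$ and $\rho(U(\q'))\subseteq Z_n$. The surjectivity of $\rho$ therefore forces $\rho(U(\q'))=Z_n$.

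\emph{Step 3: induction.} Apply the inductive hypothesis to $U(\q')\to C$. We obtain a functional $f'$ with a polarisation $\p\subseteq\q'$, such that the induced module $M'$ over $A/t^n$ is a $C_n$-module. Extend $f'$ to $f$ by $f(x)=0$. Then
\[
\Ind_\p f/t^n=U(\q)\otimes_{U(\q')}M'=\cl A_n\otimes_{Z_n}M'
\]
is an $\cl A_n$-module.

\emph{Step 4: $\p$ is a polarisation in $\q$.} It remains to show that $\p\to(\q/\p)^*$ is onto. We may reduce modulo $t$, and do so without changing notation.

If the map is not onto, some homogeneous $x_1\notin\p$ is orthogonal to $\p$. Since $\p$ is a polarisation in $\q'$, we have $x_1\notin\q'$. For the same reason, after subtracting an element of $\p$, we may assume that $x_1$ is orthogonal to all of $\q'$.

Let $\C[\varepsilon]$ be the dual numbers of the parity of $x_1$. The automorphism $1+\varepsilon\ad x_1$ of $\q'\otimes\C[\varepsilon]$ fixes $f'$. It thus carries $\p\otimes\C[\varepsilon]$ to another polarisation of $f'$. By Proposition \ref{p:pol} (iii), it preserves the annihilator of the induced module. Hence the annihilator $J$ of $M'$ in $U(\q')$ is stable under $\ad x_1$.

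Since $C_1$ is simple, $J$ is the kernel of $U(\q')\to C_1$. Choose $v\in U(\q')$ with $\rho(v)=Y$. Then $v\in J$, whereas $\rho([x_1,v])=\lambda(x_1)$ is a non-zero scalar. This contradiction completes the proof.
\end{proof}

\end{document}
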